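\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,a4,times}

\def\R{\mathbb R}
\def\H{\mathcal H}
\def\I{\mathcal I}
\def\Om{\Omega}
\def\e{\varepsilon}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\numberwithin{equation}{section}

\title{A Short Proof of Regularity for an Optimal Design Problem with a Volume Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We give a direct proof of the theorem of Carozza, Fonseca and Passarelli di Napoli on minimal configurations $(u,E)$ of a two-phase energy with $p$-growth, perimeter penalization and prescribed volume: $u$ is locally H\"older continuous with exponent $1-1/p$, and the topological and reduced boundaries of $E$ agree up to an $\H^{n-1}$-null set. Both assertions follow from one recursive inequality for the scaled energy. The proof uses no blow-up, no higher integrability and no homogeneity of the integrands, and it is the same for all $p>1$.
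\end{abstract}

\section{Introduction and statements}

Let $\Om\subset\R^n$, $n\ge2$, be a bounded connected open set filled with two materials, one of which occupies a set $E\subset\Om$ of finite perimeter $P(E,\Om)$. To $E$ and to a function $u\in W^{1,p}(\Om)$, $p>1$, one assigns the energy
\[
\I(u,E):=\int_\Om\big(F(\nabla u)+\chi_E\,G(\nabla u)\big)\,dx+P(E,\Om).
\]
Here $F,G\in C^1(\R^n)$. Carozza, Fonseca and Passarelli di Napoli \cite{CFP} work under the following conditions, in which $\ell,L,\alpha,\beta>0$ and $\mu\ge0$ are fixed, while $\xi\in\R^n$ and $\varphi\in C^1_0(\Om)$ are arbitrary:
\begin{gather}
0\le F(\xi)\le L(\mu^2+|\xi|^2)^{\frac p2},\tag{F1}\\
\int_\Om F(\xi+\nabla\varphi)\,dx\ge\int_\Om\Big(F(\xi)+\ell(\mu^2+|\xi|^2+|\nabla\varphi|^2)^{\frac{p-2}2}|\nabla\varphi|^2\Big)dx,\tag{F2}\\
0\le G(\xi)\le\beta L(\mu^2+|\xi|^2)^{\frac p2},\tag{G1}\\
\int_\Om G(\xi+\nabla\varphi)\,dx\ge\int_\Om\Big(G(\xi)+\alpha\ell(\mu^2+|\xi|^2+|\nabla\varphi|^2)^{\frac{p-2}2}|\nabla\varphi|^2\Big)dx.\tag{G2}
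\end{gather}
Given $u_0\in W^{1,p}(\Om)$ and $0<d<|\Om|$, the design problem is
\begin{equation}
\min\big\{\I(u,E):\ u\in u_0+W^{1,p}_0(\Om),\ |E|=d\big\}.\tag{P}
\end{equation}
A statement about $\partial E$ requires a choice of representative. As usual, we identify $E$ with the set of points of $\Om$ at which it has density one. We write $\partial^*E$ for its reduced boundary in $\Om$, and $p':=p/(p-1)$. Our purpose is to give a short proof of the following theorem.

\begin{Thm}\label{main}
Let $F$ satisfy (F1)--(F2), and let $G$ be convex and satisfy (G1). Then every solution $(u,E)$ of (P) has the properties
\[
u\in C^{0,1/p'}_{\rm loc}(\Om),\qquad \H^{n-1}\big((\partial E\setminus\partial^*E)\cap\Om\big)=0.
\]
\end{Thm}

Since (G2) implies that $G$ is convex, this contains \cite[Theorem 1.1]{CFP}, where $F$ is also required to be $p$-homogeneous. (For $n=1$ the statement is trivial.)

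For the model bulk energy $(a\chi_E+b\chi_{\Om\setminus E})|\nabla u|^2$, the theory goes back to Ambrosio and Buttazzo \cite{AB} and to Lin \cite{Lin}. More general energies with quadratic growth were treated by Lin and Kohn \cite{LK}, and the volume constraint by Esposito and Fusco \cite{EF}. For general $p$, the H\"older estimate is approached in \cite{CFP} by contradiction, through a blow-up and the strong convergence of the rescaled minimizers, while for the assertion on $\partial E$ the reader is referred to the method of \cite{AB}. A density lower bound for convex energies with $p$-growth was later proved by Esposito \cite{E}, and Lamberti \cite{La} allowed lower order terms under assumptions of homogeneity type.

The arguments closest to ours concern the model case. De Philippis and Figalli \cite[Section 2]{DF}, following \cite{Lin}, bound the energy from above by a direct comparison with harmonic functions. Fusco and Julin \cite{FJ} obtain the lower density bound in two stages. They first use Gehring's lemma to show that the Dirichlet integral decays where one phase has small volume. They then remove that phase from a well chosen ball to get the decay of the total energy. This scheme is extended in \cite{EL}. We take from it the choice of the ball and the use of the isoperimetric inequality.

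Our comparison lemma also gives, in a few lines, the full regularity result \cite[Theorem 1.2]{CFP}, which in the model case is due to \cite{EF}. We state it as follows, and recover the formulation of \cite{CFP} in Section 5.

\begin{Thm}\label{full}
There is $\beta_0=\beta_0(n,p,\ell/L)>0$ such that, if $\beta\le\beta_0$ in Theorem \ref{main}, then $u\in C^{0,\frac1{p'}+\frac1{2p}}_{\rm loc}(\Om)$, $\partial^*E$ is a hypersurface of class $C^{1,1/4}$, and $\H^s((\partial E\setminus\partial^*E)\cap\Om)=0$ for every $s>n-8$.
\end{Thm}

The constraint is handled by the next statement. It is weaker than the exact penalization theorems of \cite{EF,CFP}, but it is all that we need, and it follows from the classical volume-fixing variation (see \cite[Lemma 17.21]{M}).

\begin{Thm}\label{pen}
In the setting of Theorem \ref{main}, there is $\Lambda>0$ such that
\begin{equation}\label{lambda}
\I(u,E)\le\I(v,A)+\Lambda|A\Delta E|
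\end{equation}
for all $v\in u_0+W^{1,p}_0(\Om)$ and all sets $A\subset\Om$ of finite perimeter in $\Om$.
\end{Thm}

To describe the proof of Theorem \ref{main}, set
\begin{equation}\label{defs}
\begin{gathered}
W(\xi):=(1+\mu+|\xi|)^p,\qquad \nu(S):=P(E,S)+\int_S W(\nabla u)\,dx,\\
\Psi(x,R):=R^{1-n}\nu(B_R(x)).
\end{gathered}
\end{equation}
We show that there are $\tau\in(0,1)$ and $C_0\ge1$, depending only on $n,p,\ell,L,\beta$, such that
\begin{equation}\label{key}
\Psi(x,\tau R)\le\tfrac12\Psi(x,R)+C_0\min\big\{1,\Psi(x,R)^{1+\frac1n}\big\}
\end{equation}
whenever $B_R(x)\subset\Om$ and $R\le1/\Lambda$. Thus $\Psi$ stays bounded as the radius decreases, which is the H\"older estimate. Moreover, once $\Psi$ is small it tends to zero, and this gives the assertion on $\partial E$.

Three points keep the proof of \eqref{key} short. First, we change the set and the function at the same time, as is customary in free boundary problems \cite{AC}. One comparison then controls perimeter and bulk energy, for large and for small $\Psi$. Second, we never show that $u$ is close to the comparison function. A crude one-sided inequality, \eqref{point} below, is enough, and it does not distinguish between $p<2$ and $p\ge2$. Third, the only delicate error term is the energy carried by $\Om\setminus E$ in a ball where this phase is small. We estimate it by testing the equation with a finite difference, as in Nirenberg's method, and then \emph{averaging over the increment}. This replaces both compactness and Gehring's lemma; we are not aware of an earlier use of it in this problem.

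The only elliptic regularity theorem used is the interior gradient bound for a single material, which involves no interface and is quoted in \cite{CFP} as well. No result proved in \cite{CFP} is used.

Section 2 contains the quoted results and two elementary lemmas. Theorems \ref{pen}, \ref{main} and \ref{full} are proved, in this order, in Sections 3, 4 and 5.

\section{Notations and Preliminary Results}

From now on $F$ and $G$ are as in Theorem \ref{main}. The letters $c,C$ stand for positive constants depending only on $n,p,\ell,L,\beta$. Constants denoted by $K$ may depend on all the data and on the minimizer. We omit the common center of concentric balls.

\begin{Lem}\label{alg}
Let $H,\widetilde H\in\{F,F+G\}$. Then $H$ is convex and, for all $\xi,\zeta\in\R^n$,
\begin{equation}\label{growth}
cW(\xi)-CW(0)\le H(\xi)\le CW(\xi),\qquad |DH(\xi)|\le CW(\xi)^{1/p'},
\end{equation}
\begin{equation}\label{point}
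\begin{split}
\langle DH(\xi)-D\widetilde H(\zeta),\xi-\zeta\rangle&\ge H(\xi)-H(\zeta)-\langle D\widetilde H(\zeta),\xi-\zeta\rangle\\
&\ge cW(\xi)-CW(\zeta).
\end{split}
\end{equation}
If $H=\widetilde H$, the middle expression in \eqref{point} is nonnegative.
\end{Lem}

\begin{proof}
By mollification, (F2) holds for Lipschitz functions with compact support. Insert $\varphi(x)=j^{-1}\eta(x)\,{\rm dist}(j\langle\zeta,x\rangle,\mathbb Z)$, where $\eta$ is a cut-off function. Letting $j\to\infty$ and then $\eta\uparrow1$, we get
\[
F(\xi+\zeta)+F(\xi-\zeta)\ge2F(\xi)+2\ell(\mu^2+|\xi|^2+|\zeta|^2)^{\frac{p-2}2}|\zeta|^2 .
\]
Hence $F$ is convex, and so is $F+G$. (In the same way, (G2) implies the convexity of $G$.) The choice $\zeta=\xi$ gives $F(2\xi)\ge c|\xi|^p-L\mu^p$ for $|\xi|\ge\mu$. Together with (F1) and (G1), this yields the bounds on $H$. The bound on $DH$ follows from $\langle DH(\xi),z\rangle\le H(\xi+z)$, used for all $z$ with $|z|=W(\xi)^{1/p}$.

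The first inequality in \eqref{point} and the last assertion express the convexity of $H$. By \eqref{growth}, the middle expression is at least $cW(\xi)-CW(\zeta)-CW(\zeta)^{1/p'}W(\xi)^{1/p}$, and Young's inequality concludes the proof.
\end{proof}

The gradient bound we need is due to Fonseca and Fusco \cite[Theorem 2.2]{FF}.

\begin{Thm}\label{lip}
Let $H$ be a continuous function satisfying (F1)--(F2) with constants $\widetilde L,\widetilde\ell$ in place of $L,\ell$. If $v\in W^{1,p}(B_s)$ minimizes $\int_{B_s}H(\nabla v)\,dx$ for its own boundary values, then
\[
\operatorname*{ess\,sup}_{B_{s/2}}\,(\mu^2+|\nabla v|^2)^{\frac p2}\le\frac{C(n,p,\widetilde\ell,\widetilde L)}{s^n}\int_{B_s}(\mu^2+|\nabla v|^2)^{\frac p2}\,dx .
\]
\end{Thm}

The result is stated there for $\mu\le1$; if $\mu>1$, apply it to $\mu^{-p}H(\mu\,\cdot)$ and $v/\mu$. It covers $H=F+G$, which satisfies (F2) by Jensen's inequality for $G$.

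\begin{Lem}\label{comp}
Let $H\in\{F,F+G\}$ and $u\in W^{1,p}(B_s)$, and let $v$ minimize $\int_{B_s}H(\nabla v)\,dx$ in $u+W^{1,p}_0(B_s)$. Then $\int_{B_s}W(\nabla v)\,dx\le C\int_{B_s}W(\nabla u)\,dx$ and, for $0<\rho\le s/2$,
\[
\int_{B_\rho}W(\nabla u)\,dx\le C\Big(\frac\rho s\Big)^n\int_{B_s}W(\nabla u)\,dx+C\int_{B_s}\big(H(\nabla u)-H(\nabla v)\big)\,dx .
\]
\end{Lem}

\begin{proof}
The minimizer exists by the direct method, and the first claim follows from its minimality and \eqref{growth}. By Lemma \ref{alg}, the function
\[
g:=H(\nabla u)-H(\nabla v)-\langle DH(\nabla v),\nabla u-\nabla v\rangle
\]
satisfies $g\ge0$ and $W(\nabla u)\le CW(\nabla v)+Cg$. Therefore
\[
\int_{B_\rho}W(\nabla u)\,dx\le C\rho^n\operatorname*{ess\,sup}_{B_{s/2}}W(\nabla v)+C\int_{B_s}g\,dx .
\]
By Theorem \ref{lip} and the first claim, the supremum is at most $Cs^{-n}\int_{B_s}W(\nabla u)\,dx$. The last term in the definition of $g$ has integral zero over $B_s$, by the Euler--Lagrange equation of $v$.
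\end{proof}

We shall also use the following textbook facts; see \cite[Chapters 12, 15 and 17]{M} for (a)--(d), \cite[Theorem 2.56]{AFP} for (e), and \cite[Theorem 7.19]{GT}, combined with H\"older's inequality, for (f). Here $A\subset\Om$ has finite perimeter in $\Om$, all balls lie in $\Om$, and $\omega_{n-1}$ is the volume of the unit ball of $\R^{n-1}$.

\begin{itemize}
\item[(a)] $P(A,S)=P(\Om\setminus A,S)=\H^{n-1}(S\cap\partial^*A)$ for Borel sets $S\subset\Om$. At every $x\in\partial^*A$ one has $r^{1-n}P(A,B_r(x))\to\omega_{n-1}$ as $r\to0$.
\item[(b)] $\min\{|B_r\cap A|,|B_r\setminus A|\}\le C(n)P(A,B_r)^{n/(n-1)}$.
\item[(c)] $P(A\setminus B_s,\Om)=P(A,\Om\setminus\overline B_s)+\H^{n-1}(A\cap\partial B_s)$ for almost every $s$.
\item[(d)] $P(T(A),\Om)\le({\rm Lip}\,T)^{n-1}P(A,\Om)$ if $T$ is a diffeomorphism of $\R^n$ equal to the identity outside a compact subset of $\Om$.
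\item[(e)] If $\nu$ is a Radon measure on $\Om$ and $\limsup_{r\to0}r^{1-n}\nu(B_r(x))\ge\e>0$ at all points of a Borel set $S\subset\Om$, then $\e\H^{n-1}(S)\le\omega_{n-1}\nu(S)$.
\item[(f)] If $0<a<1$ and $\int_{B_r(x)}|\nabla u|^p\le Kr^{n-p+pa}$ for small $r$, locally uniformly in $x\in\Om$, then $u\in C^{0,a}_{\rm loc}(\Om)$.
\end{itemize}

By (a), (b) and our choice of representative, a ball in $\Om$ which misses $\partial^*E$ is either contained in $E$ or disjoint from it. Hence every point of $\partial E\cap\Om$ is a limit of points of $\partial^*E$.

Tamanini's theorem \cite{Tam}, which we now recall, is needed only for Theorem \ref{full}.

\begin{Thm}\label{tam}
Let $0<a<1/2$, and let $E$ have finite perimeter in $\Om$. Suppose that for small $r$, locally uniformly in $x\in\Om$,
\[
P(E,B_r(x))\le P(A,B_r(x))+Kr^{n-1+2a}\qquad\text{whenever }A\Delta E\Subset B_r(x).
\]
Then $\partial^*E$ is a hypersurface of class $C^{1,a}$, and $(\partial E\setminus\partial^*E)\cap\Om$ is $\H^s$-null for every $s>n-8$.
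\end{Thm}

\section{Proof of Theorem \ref{pen}}

We restore the volume of a competitor by moving it along one fixed vector field.

\begin{proof}[Proof of Theorem \ref{pen}]
Since $\Om$ is connected and $0<|E|<|\Om|$, the distributional gradient of $\chi_E$ does not vanish in $\Om$. Fix $X\in C_0^\infty(\Om;\R^n)$ with $\int_E{\rm div}X\,dx=1$. For small $|t|$, the map $T_t(x):=x+tX(x)$ is a diffeomorphism as in (d). For every measurable $A\subset\Om$ we have $|T_t(A)|=\int_A\det(I+t\nabla X)\,dx$, so that
\[
\frac{d}{dt}|T_t(A)|\ge\int_A{\rm div}X\,dx-K|t|\ge1-K\big(|A\Delta E|+|t|\big).
\]
Fix a small $t_0>0$ such that the right hand side is at least $1/2$ when $|t|\le t_0$ and $|A\Delta E|\le t_0/2$.

If $\Lambda\ge2\I(u,E)/t_0$, then \eqref{lambda} is obvious unless $|A\Delta E|\le t_0/2$ and $\I(v,A)\le\I(u,E)$. Assume these two inequalities. By the first, there is $t$ with $|t|\le2|A\Delta E|$ and $|T_t(A)|=d$, so the pair $(v\circ T_t^{-1},T_t(A))$ is admissible in (P). Its bulk energy equals
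\[
\int_\Om(F+\chi_AG)\big((I+t\nabla X)^{-\top}\nabla v\big)\det(I+t\nabla X)\,dx .
\]
Hence the minimality of $(u,E)$, \eqref{growth} and (d) give
\[
\I(u,E)\le\I(v,A)+K|t|\Big(\int_\Om W(\nabla v)\,dx+P(A,\Om)\Big).
\]
By $\I(v,A)\le\I(u,E)$ and \eqref{growth}, the last factor is bounded independently of $(v,A)$. This proves \eqref{lambda} for $\Lambda$ large enough.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first show that the phase $\Om\setminus E$ carries little energy where it has little volume. We then prove \eqref{key}, and finally iterate it. The notation is that of \eqref{defs}.

\begin{proof}[Proof of Theorem \ref{main}]
Write $w:=W(\nabla u)$.

\medskip
\noindent{\bf Step 1.} {\it The energy of a small phase.} Let $B_{3r}\subset\Om$, $N:=B_{3r}\setminus E$ and $\theta:=|N|/|B_{3r}|$. We claim that
\begin{equation}\label{small}
\int_{B_r\setminus E}w\,dx\le C\theta^{\frac1{n+1}}\int_{B_{3r}}w\,dx .
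\end{equation}
We may assume $\theta>0$. Since $u$ minimizes $\I(\cdot,E)$, the field $\sigma:=DF(\nabla u)+\chi_EDG(\nabla u)$ is weakly divergence free, and $|\sigma|^{p'}\le Cw$ by \eqref{growth}. For $h\in\R^n$ with $|h|<r$, write $f_h(x):=f(x+h)$ and set
\[
Q:=\langle\sigma_h-\sigma,\nabla u_h-\nabla u\rangle\qquad\text{in }B_{2r}.
\]
Take $\eta\in C^1_0(B_{2r})$ with $0\le\eta\le1$, $\eta=1$ on $B_r$ and $|\nabla\eta|\le2/r$, and test the equation ${\rm div}(\sigma_h-\sigma)=0$ with $\eta(u_h-u)$. As $\|u_h-u\|_{L^p(B_{2r})}\le|h|\,\|\nabla u\|_{L^p(B_{3r})}$, H\"older's inequality gives
\begin{equation}\label{test}
\int_{B_{2r}}\eta Q\,dx=-\int_{B_{2r}}(u_h-u)\langle\sigma_h-\sigma,\nabla\eta\rangle\,dx\le C\frac{|h|}r\int_{B_{3r}}w\,dx .
\end{equation}
On the other hand, Lemma \ref{alg} shows that, at almost every $x\in B_{2r}$,
\[
Q\ge\begin{cases}
cw-Cw_h&\text{if }x\in N,\\
-Cw&\text{if }x\in E\text{ and }x+h\in N,\\
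0&\text{if }x\in E\text{ and }x+h\in E.
\end{cases}
\]
Indeed, the first line is \eqref{point} with $(\xi,\zeta)=(\nabla u,\nabla u_h)$, the second follows from \eqref{point} with $(\xi,\zeta)=(\nabla u_h,\nabla u)$, and in the third the two integrands coincide. We insert these bounds in \eqref{test} and change variables in the term containing $w_h$:
\[
\int_{B_r\cap N}w\,dx\le C\int_{B_{3r}}\Big(\frac{|h|}r+\chi_N(x-h)+\chi_N(x+h)\Big)w(x)\,dx .
\]
Now average over $|h|<\delta r$, where $0<\delta\le1$. For each $x$, the mean value of $\chi_N(x\pm h)$ is at most $|N|/|B_{\delta r}|=3^n\theta\delta^{-n}$. Therefore
\[
\int_{B_r\cap N}w\,dx\le C(\delta+\theta\delta^{-n})\int_{B_{3r}}w\,dx,
\]
and the choice $\delta=\theta^{1/(n+1)}$ proves \eqref{small}.

\medskip
\noindent{\bf Step 2.} {\it The decay estimate \eqref{key}.} Let $B_R\subset\Om$ with $R\le1/\Lambda$. We remove one phase $M$ from a smaller ball, and call $H$ the integrand of the phase which remains. There are two options:
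\[
{\rm(i)}\quad M=E,\ \ H=F;\qquad\qquad{\rm(ii)}\quad M=\Om\setminus E,\ \ H=F+G.
\]
In either case put $\theta:=|M\cap B_R|/|B_R|$. By integration in polar coordinates, there is $s\in(R/6,R/3)$ such that (c) holds for $M$ and $\H^{n-1}(M\cap\partial B_s)\le C\theta R^{n-1}$. Let $A:=E\setminus B_s$ in case (i) and $A:=E\cup B_s$ in case (ii). Then
\[
P(A,\Om)\le P(E,\Om)-P(E,B_s)+C\theta R^{n-1},\qquad\Lambda|A\Delta E|\le C\theta R^{n-1}.
\]
Let $v$ be the function of Lemma \ref{comp}, extended by $u$ outside $B_s$. Inequality \eqref{lambda} for the pair $(v,A)$ gives
\[
P(E,B_s)+\int_{B_s}\big(F(\nabla u)+\chi_EG(\nabla u)\big)\,dx\le\int_{B_s}H(\nabla v)\,dx+C\theta R^{n-1}.
\]
Since $G\ge0$, it follows that
\begin{equation}\label{gap}
P(E,B_s)+\int_{B_s}\big(H(\nabla u)-H(\nabla v)\big)\,dx\le C(\theta+Z)R^{n-1},
\end{equation}
where $Z:=0$ in case (i), while in case (ii), by (G1) and \eqref{small} with $r=R/3$,
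\[
Z:=R^{1-n}\int_{B_s\setminus E}G(\nabla u)\,dx\le C\theta^{\frac1{n+1}}\Psi(R).
\]
Both terms on the left of \eqref{gap} are nonnegative. Hence Lemma \ref{comp} yields, for $0<\tau\le1/12$,
\[
\nu(B_{\tau R})\le C_1\tau^n\nu(B_R)+C(\theta+Z)R^{n-1},
\]
with $C_1=C_1(n,p,\ell,L,\beta)$ valid for both options. Fix $\tau$ so that $C_1\tau\le1/2$, and divide by $(\tau R)^{n-1}$:
\[
\Psi(\tau R)\le\tfrac12\Psi(R)+C(\theta+Z).
\]
If $\Psi(R)\ge1$, we choose option (i), for which $\theta+Z\le1$. If $\Psi(R)<1$, we choose as $M$ the phase with the smaller volume in $B_R$. Then (b) gives $\theta\le C\Psi(R)^{\frac n{n-1}}\le C\Psi(R)^{\frac{n+1}n}$, and consequently $Z\le C\Psi(R)^{1+\frac1n}$ as well. This proves \eqref{key}.

\medskip
\noindent{\bf Step 3.} {\it Conclusion.} Let $B_R(x)\subset\Om$ with $R\le1/\Lambda$. By \eqref{key} and induction, $\Psi(x,\tau^kR)\le\Psi(x,R)+2C_0$ for all $k\ge0$. Every $\rho\in(0,R]$ lies in some interval $(\tau^{k+1}R,\tau^kR]$, so
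\[
\int_{B_\rho(x)}|\nabla u|^p\le\nu(B_\rho(x))\le\tau^{1-n}\big(R^{1-n}\nu(\Om)+2C_0\big)\rho^{n-1}.
\]
By (f), $u\in C^{0,1/p'}_{\rm loc}(\Om)$.

Next let $\e:=(4C_0)^{-n}$. If $\Psi(x,R)\le\e$, then \eqref{key} gives $\Psi(x,\tau R)\le\frac34\Psi(x,R)$. By induction $\Psi(x,\tau^kR)\to0$, which by (a) is impossible when $x\in\partial^*E$. Thus, for $x\in\partial^*E$,
\begin{equation}\label{lower}
\nu(B_R(x))\ge\e R^{n-1}\qquad\text{whenever }B_R(x)\subset\Om,\ R\le1/\Lambda .
\end{equation}
The same holds for every $x\in\partial E\cap\Om$: apply \eqref{lower} to the balls $B_{R-|x-y|}(y)\subset B_R(x)$ with $y\in\partial^*E$, and let $y\to x$. By (e),
\[
\e\H^{n-1}(S)\le\omega_{n-1}\nu(S)\qquad\text{for all Borel sets }S\subset\partial E\cap\Om .
\]
As $\nu$ is finite, $\partial E\cap\Om$ has finite $\H^{n-1}$ measure, and hence zero Lebesgue measure. For $S:=(\partial E\setminus\partial^*E)\cap\Om$ we therefore have $\int_Sw\,dx=0$, while $P(E,S)=0$ by (a). So $\nu(S)=0$, and $\H^{n-1}(S)=0$.
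\end{proof}

\section{Proof of Theorem \ref{full} -- Full regularity}

For small $\beta$, the decay of the bulk energy follows from Lemma \ref{comp} without changing the set.

\begin{proof}[Proof of Theorem \ref{full}]
Let $B_r\subset\Om$, and let $v$ minimize $\int_{B_r}F(\nabla v)\,dx$ in $u+W^{1,p}_0(B_r)$. Extend $v$ by $u$. Comparing $(u,E)$ with $(v,E)$, we find
\[
\frac1L\int_{B_r}\big(F(\nabla u)-F(\nabla v)\big)\,dx\le\frac1L\int_{B_r}G(\nabla v)\,dx\le\beta\int_{B_r}W(\nabla v)\,dx .
\]
We use both claims of Lemma \ref{comp}, with the pair $(F/L,0)$ in place of $(F,G)$. They give $C_2=C_2(n,p,\ell/L)\ge1$ such that
\[
\int_{B_{\vartheta r}}W(\nabla u)\,dx\le C_2(\vartheta^n+\beta)\int_{B_r}W(\nabla u)\,dx\qquad\text{for }0<\vartheta\le\tfrac12 .
\]
Take $\vartheta:=(2C_2)^{-2}$ and $\beta_0:=\vartheta^n$. If $\beta\le\beta_0$, then $C_2(\vartheta^n+\beta)\le\vartheta^{n-1/2}$. By iteration, $\int_{B_r}W(\nabla u)\,dx\le Kr^{n-1/2}$ for small $r$, locally uniformly in the center, and (f) gives the stated H\"older exponent. Finally, if $A\Delta E\Subset B_r$, then \eqref{lambda} for the pair $(u,A)$ yields
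\[
P(E,B_r)-P(A,B_r)\le\int_{B_r}G(\nabla u)\,dx+\Lambda|B_r|\le Kr^{n-1/2},
\]
and Theorem \ref{tam} applies with $a=1/4$.
\end{proof}

In \cite[Theorem 1.2]{CFP} one assumes (G2), and the smallness condition reads
\begin{equation}\label{cfp}
\frac\beta{\alpha+1}\Big(\frac{\beta+1}{\alpha+1}\Big)^{\widetilde\sigma}\le\gamma
\end{equation}
for suitable $\widetilde\sigma(n,p)$ and $\gamma(n,p,\ell/L)<1$. To recover this form, use (F2) and (G2) with $\xi=0$ and with $t\varphi$ in place of $\varphi$, and let $t\to\infty$. In view of (F1) and (G1), this gives $\ell\le L$ and $\alpha\ell\le\beta L$, whence $\alpha+1\le(\beta+1)L/\ell$. For any $\widetilde\sigma\ge0$, the left hand side of \eqref{cfp} is thus at least $(\ell/L)^{1+\widetilde\sigma}\beta/(\beta+1)$. Therefore \eqref{cfp}, with $\gamma:=(\ell/L)^{1+\widetilde\sigma}\beta_0/(\beta_0+1)$, implies $\beta\le\beta_0$.

\begin{thebibliography}{99}

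\bibitem{AC} H.W. Alt \& L.A. Caffarelli, {\em Existence and regularity for a minimum problem with free boundary}. J. Reine Angew. Math. {\bf 325}, 105--144 (1981).

\bibitem{AB} L. Ambrosio \& G. Buttazzo, {\em An optimal design problem with perimeter penalization}. Calc. Var. Partial Differential Equations {\bf 1}, 55--69 (1993).

\bibitem{AFP} L. Ambrosio, N. Fusco \& D. Pallara, {\em Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press (2000).

\bibitem{CFP} M. Carozza, I. Fonseca \& A. Passarelli di Napoli, {\em Regularity results for an optimal design problem with a volume constraint}. ESAIM Control Optim. Calc. Var. {\bf 20}, 460--487 (2014); arXiv:1504.03959.

\bibitem{DF} G. De Philippis \& A. Figalli, {\em A note on the dimension of the singular set in free interface problems}. Differential Integral Equations {\bf 28} (2015); arXiv:1405.7827.

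\bibitem{E} L. Esposito, {\em Density lower bound estimate for local minimizer of free interface problem with volume constraint}. Ric. Mat. {\bf 68} (2019).

\bibitem{EF} L. Esposito \& N. Fusco, {\em A remark on a free interface problem with volume constraint}. J. Convex Anal. {\bf 18}, 417--426 (2011).

\bibitem{EL} L. Esposito \& L. Lamberti, {\em Regularity results for an optimal design problem with lower order terms}. Adv. Calc. Var., doi:10.1515/acv-2021-0080; arXiv:2111.07197.

\bibitem{FF} I. Fonseca \& N. Fusco, {\em Regularity results for anisotropic image segmentation models}. Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 24}, 463--499 (1997).

\bibitem{FJ} N. Fusco \& V. Julin, {\em On the regularity of critical and minimal sets of a free interface problem}. Interfaces Free Bound. {\bf 17} (2015); arXiv:1309.6810.

\bibitem{GT} D. Gilbarg \& N.S. Trudinger, {\em Elliptic Partial Differential Equations of Second Order}. Second edition, Springer (1983).

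\bibitem{La} L. Lamberti, {\em A regularity result for minimal configurations of a free interface problem}. Boll. Unione Mat. Ital. {\bf 14} (2021).

\bibitem{Lin} F.H. Lin, {\em Variational problems with free interfaces}. Calc. Var. Partial Differential Equations {\bf 1}, 149--168 (1993).

\bibitem{LK} F.H. Lin \& R.V. Kohn, {\em Partial regularity for optimal design problems involving both bulk and surface energies}. Chinese Ann. Math. Ser. B {\bf 20}, 137--158 (1999).

\bibitem{M} F. Maggi, {\em Sets of Finite Perimeter and Geometric Variational Problems}. Cambridge University Press (2012).

\bibitem{Tam} I. Tamanini, {\em Boundaries of Caccioppoli sets with H\"older-continuous normal vector}. J. Reine Angew. Math. {\bf 334}, 27--39 (1982).

\end{thebibliography}

\end{document}
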